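\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\title{Uniformization of noncompact klt spaces by bounded symmetric domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
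We characterize the quotients of a bounded symmetric domain by arbitrary discrete groups acting freely in codimension one, among complete K\"ahler--Einstein spaces with klt singularities. This extends the uniformization theorems of Simpson and Patel to spaces that need not be compact, algebraic, or of finite volume. The main step is a Bochner principle in infinite volume: a holomorphic reductive structure on the tangent bundle is parallel unless its distortion grows exponentially. This order of growth is sharp.
\end{abstract}

\tableofcontents

\vspace{0.5cm}

{\noindent\small\textit{Keywords}: Uniformization, bounded symmetric domains, klt singularities, K\"ahler--Einstein metrics, Bochner principle, systems of Hodge bundles.}

\section{Introduction}

Let $\D=G_0/K_0$ be a bounded symmetric domain, and let $K$ be the complexification of $K_0$. The tangent bundle of a smooth quotient of $\D$ has a holomorphic reduction of structure group to $K$. Simpson \cite{Sim} calls such a reduction a \emph{uniformizing system of Hodge bundles} $(P,\theta)$, and he characterized compact smooth quotients by such a system together with stability and a Chern class equality. Following the treatment of the ball in \cite{GKPT}, Patel \cite[Theorem 1.1]{Pat} extended this to singular varieties. He showed that a projective klt variety $X$ with $K_X$ ample is $\D/\Gamma$, with $\Gamma$ cocompact and acting freely in codimension one, exactly when $X_{reg}$ has a uniformizing system with $\widehat{ch}_2(P\times_K\fg)\cdot K_X^{n-2}=0$.

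Graf and Patel \cite{GP1} have since treated klt pairs. A second approach uses the holonomy of the K\"ahler--Einstein metric, and needs no Chern class equality when $\D$ has no ball factor of dimension at least two. It goes back to Kobayashi and Ochiai \cite{KO}, was developed in \cite{Yau93,Bea,CD}, and was carried over to klt varieties and orbifolds in \cite{GP2,GP3,CF}. Quasi-projective quotients are studied in \cite{Yau93,Den,Cad,CCP}. All of these results concern spaces of finite volume, and their proofs use this through degrees of sheaves or through the integration of a Bochner formula.

Our goal is to remove compactness, algebraicity and finiteness of the volume altogether. In place of an ample canonical divisor we assume a complete K\"ahler--Einstein metric $\omega$ with $\Ric\omega=-\omega$. Some condition at infinity is then unavoidable, because every domain in $\C^n$ has a constant uniformizing system. We use the \emph{distortion} $\lambda(x)\ge1$ of the system, which is the factor by which $\omega_x$ differs from the nearest Hermitian form compatible with $P$ (Definition \ref{defdist}). We write $r$ for the distance from a base point, and call the exponential growth rate of the volume of balls the \emph{volume entropy}.

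\begin{theorem}\label{main}
Let $\D$ be a bounded symmetric domain of dimension $n$, and let $h\ge0$. There is a constant $\varepsilon=\varepsilon(\D,h)>0$ with the following property. Let $X$ be an $n$-dimensional complex space with klt singularities, and let $\omega$ be a complete K\"ahler--Einstein metric on $X$ with $\Ric\omega=-\omega$ and volume entropy at most $h$. Then $(X,\omega)\cong\D/\Gamma$, for a discrete subgroup $\Gamma\subset\Aut(\D)$ acting freely in codimension one, if and only if:
\begin{enumerate}
\item $X_{reg}$ admits a uniformizing system of Hodge bundles $(P,\theta)$ for $\Aut(\D)$ whose distortion is $O(e^{\varepsilon r})$, and
\item $\int_{X_{reg}}ch_2(P\times_K\fg)\wedge\omega^{n-2}=0$.
\end{enumerate}
Condition 1 forces $\lambda\equiv1$, so that $\omega$ defines a metric on $P$. The Chern form in condition 2 is taken for this metric, and the integrand is nonpositive. If $\D$ has no factor $\mathbb{B}^k$ with $k\ge2$, then condition 2 can be omitted.
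\end{theorem}

If $X$ is smooth, the entropy is bounded in terms of $n$ by Bishop's inequality, so $\varepsilon$ depends only on $\D$. In that case $\omega$ is also unique \cite{Yau78}, so the theorem is a statement about the complex structure of $X$. It applies, for instance, to every bounded pseudoconvex domain \cite{CY,MY}.

If $X$ is projective and klt with $K_X$ ample, then $\omega$ exists by \cite{EGZ}, the entropy is zero, and the growth condition is automatic by the Bochner principle of \cite{GP2}. Condition 1 is then the first condition of Patel's theorem, and condition 2 is the Chern--Weil form of the second. The new content of Theorem \ref{main} therefore lies in the noncompact case, where it rests on the following result.

\begin{theorem}\label{bochner}
Let $H\subset GL(n,\C)$ be a reductive algebraic subgroup containing the scalars, and let $h\ge0$. There is $\varepsilon=\varepsilon(H,h)>0$ such that, for $(X,\omega)$ as in Theorem \ref{main}, every holomorphic reduction of $\T_{X_{reg}}$ to $H$ with distortion $O(e^{\varepsilon r})$ is parallel.
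\end{theorem}

The reduction is given by a holomorphic tensor $\sigma$, and the classical Bochner formula says that $|\sigma|^2$ is subharmonic. In infinite volume this is not enough: on $\D$ itself, the tensor $f\cdot\mathrm{Id}$ is bounded and not parallel for any nonconstant bounded holomorphic function $f$. We use a second identity, valid for negative Einstein constant, which expresses the moment map of $\sigma$ as a divergence plus a quadratic term. Together the two formulas give a Poincar\'e inequality with arbitrarily small constant for a suitable weighted measure. Unless that measure is zero, it must then grow faster than the hypotheses allow.

The same inequality gives an estimate that does not require completeness.

\begin{theorem}\label{local}
There are constants $C,c,N>0$, depending only on $\D$, with the following property. Let $U$ be a K\"ahler manifold with $\Ric\omega=-\omega$ and with a uniformizing system for $\Aut(\D)$. If the closed ball $B(x,R)\subset U$ is compact, then
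\[
\log\lambda(x)\le Ce^{-cR}\sup_{B(x,R)}\lambda^N .
\]
\end{theorem}

Theorems \ref{bochner} and \ref{local} are proved in Section 3, and Theorem \ref{main} in Section 4. Section 5 gives explicit criteria for the polydisk and the classical domains. It also shows that the Einstein condition can be replaced by bounded curvature and uniformly negative Ricci curvature, and that for a projective manifold a system on the universal cover suffices, with no invariance under the fundamental group. Section 6 treats Ricci-flat metrics, and thereby extends the theorem of \cite{KO} to complete K\"ahler--Einstein manifolds of any sign. In Section 7 we show that exponential growth is the correct threshold, and that completeness and bounded curvature alone do not suffice. We do not determine the best value of $\varepsilon$. For spaces not known to have quotient singularities, finiteness of the entropy remains a hypothesis.

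\section{Preliminaries}

All spaces are connected. The notation $A\asymp B$ means $C^{-1}B\le A\le CB$.

\subsection{Complete K\"ahler--Einstein metrics}

\begin{definition}
Let $X$ be a normal complex space with klt singularities. A \emph{K\"ahler--Einstein metric} on $X$ is a closed positive $(1,1)$-current $\omega$ with locally bounded potentials whose restriction to $X_{reg}$ is a smooth K\"ahler--Einstein metric. Let $r$ be the distance in $(X_{reg},\omega)$ from a base point, and put $B_R=\{r\le R\}$. We call $\omega$ \emph{complete} if every $B_R$ is relatively compact in $X$. Its \emph{volume entropy} is $\limsup_{R\to\infty}R^{-1}\log\vol(B_R)$.
\end{definition}

For manifolds this is the usual notion of completeness. The following standard lemma lets us ignore the singular set when integrating by parts.

\begin{lemma}\label{cutoff}
Let $L\subset X$ be compact. There are locally Lipschitz functions $\chi_j:X_{reg}\to[0,1]$, vanishing near $L\cap X_{sing}$, such that $\chi_j\to1$ pointwise on $L\cap X_{reg}$ and $\int_{L\cap X_{reg}}|d\chi_j|^2\omega^n\to0$.
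\end{lemma}
\begin{proof}
Locally, choose equations $f_1,\dots,f_s$ of $X_{sing}$ such that $\psi=\log\sum|f_i|^2$ is negative, and put $\chi_j=\max(1+\psi/j,0)$. The functions $\chi_j$ and $\chi_j^2$ are bounded and plurisubharmonic, and they increase to $1$ off $X_{sing}$. Hence
\[
0\le 2\,d\chi_j\wedge d^c\chi_j\wedge\omega^{n-1}\le dd^c(\chi_j^2)\wedge\omega^{n-1}\longrightarrow0
\]
weakly, by the monotone convergence theorem of Bedford and Taylor \cite{BT}. Now glue the local functions $\chi_{j,\alpha}$ by a finite smooth partition of unity $(\rho_\alpha)$ near $L$. The extra term $\sum_\alpha(\chi_{j,\alpha}-1)d\rho_\alpha$ in the differential tends to zero in $L^2$ by dominated convergence.
\end{proof}

\subsection{Uniformizing systems and their distortion}

Let $G_0=\Aut(\D)$, and let $K_0$ be the stabilizer of a point. The complexified Lie algebra of $G_0$ has the Hodge decomposition $\fg=\fg^{-1,1}\oplus\fk\oplus\fg^{1,-1}$. Put $V=\fg^{-1,1}$, and write $V=\bigoplus V_j$ according to the irreducible factors $\D_j$ of $\D$. The complexification $K$ of $K_0$ is a reductive subgroup of $GL(V)$ with Lie algebra $\fk$, and it contains the scalings of each $V_j$. We give $\D$ its invariant metric with $\Ric\omega=-\omega$, and denote by $h_0$ the resulting Hermitian form on $V$.

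\begin{definition}[\cite{Sim}]
A \emph{uniformizing system of Hodge bundles} for $G_0$ on a manifold $U$ is a holomorphic principal $K$-bundle $P$ with an isomorphism $\theta:\T_U\to P\times_KV$.
\end{definition}

We regard $P$ as a subbundle of the frame bundle of $U$. A system for a central cover of $G_0$, as allowed in \cite{Pat}, induces one for $G_0$.

\begin{definition}\label{defdist}
Let $g$ be a Hermitian metric on $U$. The \emph{distortion} of $P$ at $x\in U$ is
\[
\lambda(x)=\inf\{\Lambda\ge1:\ \Lambda^{-1}h_0\le e^*g_x\le\Lambda h_0\ \text{ for some frame } e\in P_x\}.
\]
When $g$ is complete, the distortion is \emph{subexponential} if it is $O(e^{\varepsilon r})$ for every $\varepsilon>0$.
\end{definition}

The same definition applies to a reduction to any subgroup $H\subset GL(V)$, for any fixed Hermitian form $h_0$ on $V$. Changing $h_0$, or replacing $g$ by a uniformly equivalent metric, changes $\lambda$ by a bounded factor.

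\subsection{A remark on closed orbits}\label{orbits}

Let $H\subset GL(V)$ be reductive and contain the scalars. The variety $GL(V)/H$ is affine, so it is the closed orbit $O$ of a nonzero vector $\sigma_0$ in a representation $W$ on which the scalars act trivially. A holomorphic reduction of $\T_U$ to $H$ is the same as a holomorphic section $\sigma$, with values in $O$, of the bundle associated to $W$.

Give $W$ a Hermitian form invariant under $U(V,h_0)$. As $O$ is closed, it contains a vector of least norm. After transporting both Hermitian forms by an element of $GL(V)$ and rescaling, we may assume that this vector is $\sigma_0$ and that $|\sigma_0|=1$. By Kempf and Ness \cite{KN}, the group $H$ is then stable under taking adjoints, so $H\cap U(V,h_0)$ is maximal compact in $H$.

For $H=K$ this normalization is consistent with the earlier choice of $h_0$. Indeed, the maximal compact subgroups of $K$ are conjugate, and two $K_0$-invariant forms differ by scalings of the $V_j$, which belong to $K$.

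For $\sigma\in O$, the \emph{moment map} $m=m(\sigma)$ is the Hermitian endomorphism of $V$ defined by
\[
\tr(mA)=\frac{\langle A\sigma,\sigma\rangle}{|\sigma|^2}\qquad\text{for all }A\in\mathfrak{gl}(V).
\]
It is a smooth function of $[\sigma]\in\mathbb{P}(W)$, and $\tr m=0$. We also put
\[
u=\log|\sigma|^2,\qquad a=|\sigma|^2-1\ge0,\qquad q=\frac{a}{1+a}=1-e^{-u}.
\]
If $\sigma=\gamma\sigma_0$ is the expression of a reduction in a unitary frame, then $\lambda$ is the infimum of $\max(\|\gamma'\|^2,\|\gamma'^{-1}\|^2)$ over $\gamma'\in\gamma H$. So $\lambda$ too is a function on $O$.

\begin{lemma}\label{kn}
There are constants $c,N>0$ such that on $O$ we have
\[
|m|^2\asymp q,\qquad c(\log\lambda)^2\le a,\qquad |\sigma|^2\le\lambda^N .
\]
\end{lemma}
\begin{proof}
We may assume $H\neq GL(V)$. By Mostow's decomposition \cite{Mos}, every element of $GL(V)$ has the form $ke^{tA}\gamma$, where $k$ is unitary, $\gamma\in H$, $t\ge0$, and $A$ is Hermitian, of norm one, and orthogonal to the Lie algebra of $H$. All quantities in the lemma are unitarily invariant, so we may take $\sigma=e^{tA}\sigma_0$.

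Decomposing $\sigma_0$ into eigenvectors of $A$ gives $u(t)=\log\sum c_je^{2t\alpha_j}$, where $c_j\ge0$, $\sum c_j=1$, and the $\alpha_j$ are bounded. Thus $u$ is convex, and $u',u'',u'''$ are bounded independently of $A$ and $t$. Minimality of $\sigma_0$ gives $u(0)=u'(0)=0$. Moreover $u''(0)=4|A\sigma_0|^2$ is bounded away from zero, since $A$ ranges over a compact set on which $A\sigma_0\ne0$. It follows that
\[
u'(t)\asymp\min(t,1),\qquad q\asymp\min(t^2,1),\qquad a\ge ct^2 .
\]
Since $u'(t)=2\tr(mA)$, we get $|m|\ge c\min(t,1)$. The opposite inequality holds because $m$ is smooth on the compact manifold $\mathbb{P}(W)$ and vanishes at $[\sigma_0]$. This proves the first assertion, and the second follows from $\log\lambda\le2t$.

Finally, suppose that the singular values of $\gamma'\in GL(V)$ lie in $[\Lambda^{-1/2},\Lambda^{1/2}]$. Then the norm of $\gamma'$ on $W$ is at most $\Lambda^{N/2}$, where $N$ depends only on the weights of $W$. This gives the third assertion.
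\end{proof}

\section{Revisiting the Bochner principle}

In this section $(U,\omega)$ is a K\"ahler manifold with $\Ric\omega=-\omega$, not necessarily complete, and $\sigma$ is a holomorphic reduction of $\T_U$ to $H$. The quantities $u,a,q$ become smooth functions on $U$, and $m$ becomes a Hermitian endomorphism of $\T_U$. Constants denoted $C$ depend only on the data fixed in Section \ref{orbits}.

We compute in unitary frames $(e_i)$ and sum over repeated indices. Put $R_{i\bar j}=[\nabla_i,\nabla_{\bar j}]$, and write $R_{i\bar j}e_k=R_{i\bar jk\bar l}e_l$ and $me_k=m_{k\bar l}e_l$. The tensor $R_{i\bar jk\bar l}$ is symmetric in $i,k$ and in $j,l$, and the Einstein condition reads $R_{i\bar i}=-\mathrm{Id}$. We write $\Delta=\nabla_i\nabla_{\bar i}$.

\subsection{An identity for the moment map}

Let $\nabla^\perp_i\sigma$ be the component of $\nabla_i\sigma$ orthogonal to $\sigma$, and put
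\[
b_{i\bar j}=\frac{\langle\nabla_i^\perp\sigma,\nabla_j^\perp\sigma\rangle}{|\sigma|^2},\qquad b=b_{i\bar i}.
\]
The matrix $(b_{i\bar j})$ is positive semidefinite. Since $m$ is a smooth, unitarily equivariant function of $[\sigma]\in\mathbb{P}(W)$, its full covariant derivative satisfies
\begin{equation}\label{dm}
|\nabla m|\le C\sqrt b .
\end{equation}

\begin{proposition}
We have
\begin{align}
\Delta u&=b,\label{first}\\
m_{i\bar l}&=u_{i\bar l}-b_{i\bar l}+[\nabla_i,\nabla_{\bar k}]\,m_{k\bar l}.\label{second}
\end{align}
\end{proposition}
\begin{proof}
As $\sigma$ is holomorphic, $\nabla_{\bar j}\nabla_i\sigma=-R_{i\bar j}\sigma$. Differentiating $|\sigma|^2$ twice therefore gives
\begin{equation}\label{hess}
u_{i\bar j}=b_{i\bar j}-\tr(mR_{i\bar j})=b_{i\bar j}-R_{i\bar js\bar k}m_{k\bar s}.
\end{equation}
The trace of \eqref{hess} is $\Delta u=b+\tr m=b$, which is Bochner's formula.

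Next, the Ricci identity $[\nabla_i,\nabla_{\bar j}]m=R_{i\bar j}\circ m-m\circ R_{i\bar j}$ reads
\[
[\nabla_i,\nabla_{\bar j}]\,m_{k\bar l}=m_{k\bar s}R_{i\bar js\bar l}-R_{i\bar jk\bar s}m_{s\bar l}.
\]
Contract $j$ with $k$. We have $R_{i\bar ks\bar l}=R_{i\bar ls\bar k}$ and $R_{i\bar kk\bar s}=-\delta_{is}$, so
\[
[\nabla_i,\nabla_{\bar k}]\,m_{k\bar l}=R_{i\bar ls\bar k}m_{k\bar s}+m_{i\bar l}.
\]
By \eqref{hess}, the curvature term on the right equals $b_{i\bar l}-u_{i\bar l}$. This proves \eqref{second}.
\end{proof}

The curvature tensor does not appear in \eqref{second}. For this reason no bound on it will be needed.

\subsection{A weighted Poincar\'e inequality}

\begin{proposition}\label{poincare}
For every $p\ge2$ and every compactly supported Lipschitz function $\eta$ on $U$,
\[
\int_U\eta^2\,qa^p\,\omega^n\le\frac{C}{\sqrt p}\int_U|d\eta|^2\,qa^p\,\omega^n .
\]
The constant $C$ is independent of $p$, $U$ and $\sigma$.
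\end{proposition}
\begin{proof}
We may assume $\eta\ge0$. Put $\varphi=a^{p/2}\eta$, which is Lipschitz with compact support. Since $\partial a=(1+a)\partial u$, we have
\begin{equation}\label{dphi}
\partial\varphi=\frac{p}{2q}\,\varphi\,\partial u+a^{p/2}\partial\eta .
\end{equation}
Here and below, terms containing $q^{-1}$ are taken to be zero on $\{a=0\}$, where both $\varphi$ and $\partial u$ vanish. Define
\[
J=\int\Big(b+\frac pq|\partial u|^2\Big)\varphi^2,\qquad L=\int qa^p|\partial\eta|^2 .
\]
Both are finite, as $q^{-1}a^p=(1+a)a^{p-1}$.

Multiply \eqref{first} by $\varphi^2$ and integrate by parts. By \eqref{dphi} and the Cauchy--Schwarz inequality,
\[
J\le2\int a^p\eta\,|\partial u|\,|\partial\eta|\le2J^{1/2}(L/p)^{1/2}.
\]
This bounds $J$. Using \eqref{dphi} once more, we obtain
\begin{equation}\label{JL}
J\le\frac{4L}{p},\qquad\int q|\partial\varphi|^2\le\frac p2J+2L\le4L .
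\end{equation}

Now multiply \eqref{second} by $m_{l\bar i}\varphi^2$ and integrate. Integrating by parts once in the term $u_{i\bar l}$, and once in each of the two terms of the commutator, gives
\[
\int|m|^2\varphi^2\le C\int\big(|\partial u|+|\nabla m|\big)\big(|\nabla m|\varphi^2+|m|\,\varphi\,|\partial\varphi|\big)+C\int|m|\,b\,\varphi^2 .
\]
By Lemma \ref{kn} we have $|m|^2\asymp q\le1$, and by \eqref{dm} we have $\int(|\partial u|+|\nabla m|)^2\varphi^2\le CJ$. Consequently
\[
\int q\varphi^2\le CJ+CJ^{1/2}\Big(\int q|\partial\varphi|^2\Big)^{1/2}.
\]
By \eqref{JL}, the right hand side is at most $CL/\sqrt p$.
\end{proof}

\subsection{Proofs of Theorems \ref{bochner} and \ref{local}}

We use the familiar principle that a spectral gap forces exponential growth; compare \cite{Bro}. Given $h$, choose $p\ge2$ so large that the constant $C/\sqrt p$ of Proposition \ref{poincare} is at most $e^{-h-3}$. Let $\mu$ be the measure $qa^p\omega^n$.

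\begin{proof}[Proof of Theorem \ref{bochner}]
Put $\varepsilon=1/(Np)$, with $N$ as in Lemma \ref{kn}. The hypothesis gives $qa^p=O(e^{r})$. Since $\vol(B_R)=O(e^{(h+1)R})$, we get
\begin{equation}\label{growth}
\mu(B_R)=O(e^{(h+2)R}).
\end{equation}
Let $\eta=\min(1,\max(0,R+1-r))$. By completeness, its support is relatively compact in $X$. With $\chi_j$ as in Lemma \ref{cutoff}, the functions $\eta\chi_j$ have compact support in $X_{reg}$, so Proposition \ref{poincare} applies to them. The weight $qa^p$ is bounded on $B_{R+1}$, so we may let $j\to\infty$. This yields
\[
\mu(B_R)\le e^{-h-3}\mu(B_{R+1}).
\]
Iterating $k$ times and using \eqref{growth}, we find $\mu(B_R)=O(e^{-k})$ as $k\to\infty$. Hence $\mu=0$, that is, $|\sigma|\equiv1$. It follows that $\langle\nabla_i\sigma,\sigma\rangle=0$, and \eqref{first} gives $\nabla_i^\perp\sigma=0$. So $\sigma$ is parallel.
\end{proof}

Note that the proof also gives $\lambda\equiv1$, by Lemma \ref{kn}, when $h_0$ is normalized as in Section \ref{orbits}.

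\begin{proof}[Proof of Theorem \ref{local}]
We may assume $R\ge10$, as otherwise the estimate follows from $\log\lambda\le\lambda^N/N$. Write $B_k=B(x,k)$, and put $k=\lfloor R\rfloor$. By the Bishop--Gromov inequality, $\vol(B_k)\le Ce^{hk}\vol(B_1)$ for some $h$ depending only on $n$. Choose $p$ for this $h$.

Let $M=\sup_{B_k}a$, which we may assume positive, and let $F(t)=t^{p+1}/(1+t)$, so that $qa^p=F(a)$. The iteration above gives
\[
\int_{B_1}F(a)\le Ce^{-k}F(M)\vol(B_1).
\]
The function $a=e^u-1$ is subharmonic by \eqref{first}. As $F$ is increasing and convex, $F(a)$ is subharmonic too. Under a lower Ricci bound, the value at $x$ of a nonnegative subharmonic function is at most a constant times its average over $B_1$ \cite{LS}. Thus $F(a(x))\le Ce^{-k}F(M)$.

Since $F(tM)\ge t^{p+1}F(M)$ for $0\le t\le1$, we conclude that $a(x)\le Ce^{-k/(p+1)}M$. Lemma \ref{kn} turns this into the stated estimate.
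\end{proof}

\section{Extending Patel's result to the noncompact case}

In this section we prove Theorem \ref{main}. Once the system is known to be parallel, the remaining arguments are local, and they follow the compact case \cite{KO,Sim,Pat,GP3}.

\subsection{Auxiliary remarks}

Raising the barred indices, we view a K\"ahler curvature tensor as an element $R\in\Sym^2V^*\otimes\Sym^2V$. We write $R(v,w;\xi,\zeta)=\zeta(R(v,\xi)w)$, where $R(v,\xi)\in\mathfrak{gl}(V)$. Let $Q=\bigoplus Q_j$ be the curvature tensor of $\D$. Its values $Q(v,\xi)$ span $\fk$.

We need the following result of Kobayashi and Nagano \cite{KoNa}. If $\D$ is irreducible of rank at least two, then every symmetric bilinear map $S:V\times V\to V$ with $S(v,\cdot)\in\fk$ for all $v$ has the form
\begin{equation}\label{prolong}
S(v,w)=Q(v,\xi)w
\end{equation}
for a unique $\xi\in V^*$. The same holds with the roles of $V$ and $V^*$ exchanged.

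\begin{lemma}\label{berger}
Let $R\in\Sym^2V^*\otimes\Sym^2V$ have all its values $R(v,\xi)$ in $\fk$. Then $R=\bigoplus R_j$ with $R_j\in\Sym^2V_j^*\otimes\Sym^2V_j$. If $\D_j$ is a disk or has rank at least two, then $R_j$ is a multiple of $Q_j$.
\end{lemma}
\begin{proof}
The algebra $\fk$ preserves each $V_j$. So $R(v,w;\xi,\zeta)$ vanishes when $w$ and $\zeta$ belong to different factors. By symmetry it vanishes unless all four arguments belong to the same factor. This proves the first assertion, and the case of a disk is trivial.

Let $\D$ be irreducible of rank at least two. By \eqref{prolong}, its dual version, and the symmetries of $R$ and $Q$, there are endomorphisms $A,A'$ of $V$ such that
\[
R(v,w;\xi,\zeta)=Q(v,w;\xi,\zeta\circ A)=Q(v,A'w;\xi,\zeta).
\]
Hence $AZ=ZA'$ for all $Z\in\fk$. Taking $Z=\mathrm{Id}$ gives $A=A'$, and Schur's lemma then shows that $A$ is a scalar.
\end{proof}

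\begin{lemma}\label{chern}
Let $U$ be a K\"ahler manifold of dimension $n\ge2$ with $\Ric\omega=-\omega$, carrying a parallel uniformizing system with $\lambda\equiv1$. Then
\[
ch_2(P\times_K\fg)\wedge\omega^{n-2}=-c\,|R-Q|^2\,\omega^n
\]
for a constant $c>0$. Here the norm on the Lie algebra $\fk_0$ of $K_0$ is given by minus the Killing form $\kappa$ of $\fg$.
\end{lemma}
\begin{proof}
The unitary frames in $P$ form a $K_0$-bundle preserved by the Levi-Civita connection. So $R$ and $Q=-[\theta\wedge\bar\theta]$ are $(1,1)$-forms with values in the adjoint $\fk_0$-bundle, and the Chern form is $-\kappa(R\wedge R)/8\pi^2$.

For $R'\in\{R,Q\}$, the first Bianchi identity says $[R'\wedge\theta]=0$. Invariance of $\kappa$ then gives $\kappa(R'\wedge Q)=0$. Therefore $\kappa(R\wedge R)=\kappa(\Phi\wedge\Phi)$, where $\Phi=R-Q$.

The tensors $R$ and $Q$ have the same Ricci contraction. So the components $\Phi^\alpha$ of $\Phi$ in an orthonormal basis of $\fk_0$ are primitive real $(1,1)$-forms. For such a form, $\Phi^\alpha\wedge\Phi^\alpha\wedge\omega^{n-2}$ is a fixed negative multiple of $|\Phi^\alpha|^2\omega^n$. Since $\kappa(\Phi\wedge\Phi)=-\sum\Phi^\alpha\wedge\Phi^\alpha$, the formula follows.
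\end{proof}

We use two facts about a klt germ $(X,x)$. First, $x$ has arbitrarily small neighbourhoods whose smooth locus has finite fundamental group. This is Braun's theorem \cite{Bra}, which holds for analytic germs by the minimal model program of \cite{Fuj}; see also \cite[Section 2]{FO}. Second, $X$ is smooth if $\T_X$ is locally free \cite{GKKP,KS}.

\begin{proposition}\label{develop}
Let $\omega$ be a complete K\"ahler--Einstein metric on a klt space $X$. Suppose that $(X_{reg},\omega)$ is locally holomorphically isometric to $\D$. Then $(X,\omega)\cong\D/\Gamma$ for a discrete group $\Gamma\subset\Aut(\D)$ acting freely in codimension one.
\end{proposition}
\begin{proof}
Let $Y\subset X$ be a connected open set such that $\pi_1(Y_{reg})$ is finite. The universal cover of $Y_{reg}$ is an open subset $Y^\circ$ of a normal space $Y'$, finite and Galois over $Y$. Its complement has codimension at least two, and $Y'$ is again klt.

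As $Y^\circ$ is simply connected, a local isometry to $\D$ continues to a holomorphic local isometry $f:Y^\circ\to\D$. Realize $\D$ as a bounded convex domain in $\C^n$. By normality, $f$ extends to a holomorphic map $Y'\to\overline{\D}$. If it took a boundary value, the maximum principle would force its image into a supporting hyperplane, which is impossible. So $f(Y')\subset\D$.

The differential of $f$ trivializes the tangent bundle of $Y^\circ$. Thus the reflexive sheaf $\T_{Y'}$ is free, and $Y'$ is smooth. The Jacobian of $f$ has no zeros in codimension one, so it has no zeros at all.

We have shown that $X$ is an orbifold, that its local groups act freely in codimension one, and that $\omega$ is an orbifold metric locally isometric to $\D$. Removing the singular set does not change the length distance of this orbifold, so its closed balls are compact. A complete orbifold modelled on $\D$ is developable, and its developing map is an isometry onto $\D$ \cite[Chapter 13]{Rat}. This proves the proposition.
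\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
Take $\varepsilon=\varepsilon(K,h)$ from Theorem \ref{bochner}.

\textbf{Step I}. Suppose that $(X,\omega)\cong\D/\Gamma$. By purity of the branch locus, $\Gamma$ acts freely on the preimage of $X_{reg}$. So the bundle $G_0\times_{K_0}K$ on $\D$ descends to a uniformizing system on $X_{reg}$. This system is parallel, has $\lambda\equiv1$, and satisfies $R=Q$. Condition 1 holds, and condition 2 follows from Lemma \ref{chern}.

\textbf{Step II}. Suppose that condition 1 holds. By Theorem \ref{bochner} and the remark after its proof, the system is parallel and $\lambda\equiv1$. Hence the unitary frames in $P$ form a $K_0$-bundle $P_0$ invariant under parallel transport, and the curvature has values in $\fk$. By Lemma \ref{chern}, the integrand in condition 2 is nonpositive, and the integral vanishes exactly when $R=Q$ in the frames of $P_0$.

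If $\D$ has no factor $\mathbb{B}^k$ with $k\ge2$, then every factor is a disk or has rank at least two. Lemma \ref{berger} gives $R_j=c_jQ_j$ for all $j$. Comparing Ricci tensors shows that $c_j=1$. So in this case $R=Q$ holds without condition 2.

In either case, the curvature tensor is constant on $P_0$ and equal to that of $\D$. It is therefore parallel, and by Cartan's theorem $X_{reg}$ is locally holomorphically isometric to $\D$. Proposition \ref{develop} completes the proof.
\end{proof}

\section{Uniformization by a polydisk and by the classical domains}

\subsection{Sufficient conditions}

Let $(X,\omega)$ be as in Theorem \ref{main}. We call two Hermitian metrics on $\T_{X_{reg}}$ \emph{comparable} if, for every $\varepsilon>0$, each is at most $O(e^{\varepsilon r})$ times the other.

\begin{corollary}
Suppose that $\T_{X_{reg}}$ is holomorphically isomorphic to one of the following bundles, built from holomorphic Hermitian bundles, and that the induced metric is comparable to $\omega$. Then $X\cong\D/\Gamma$ for the domain $\D$ indicated.
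\begin{itemize}
\item $\mathcal{L}_1\oplus\dots\oplus\mathcal{L}_n$, for line bundles $\mathcal{L}_i$: the polydisk.
\item $\Sym^2\mathcal{E}$, with $\mathcal{E}$ of rank $k\ge2$: the Siegel upper half space of genus $k$.
\item $\bigwedge^2\mathcal{E}$, with $\mathcal{E}$ of rank $k\ge4$: the domain of type $DIII$ attached to $SO^*(2k)$.
\item $\mathcal{H}om(\mathcal{W},\mathcal{L})$, where $\mathcal{L}$ is a line bundle and $\mathcal{W}$ is an orthogonal bundle of rank $n\ge3$ whose metric comes from a reduction to $O(n,\mathbb{R})$: the domain of type $BDI$.
\item $\mathcal{H}om(\mathcal{V},\mathcal{W})$, with $\mathcal{V},\mathcal{W}$ of ranks $k,l\ge2$: the domain of type $AIII$ attached to $SU(k,l)$.
\end{itemize}
\end{corollary}
\begin{proof}
Each isomorphism defines a uniformizing system for the given domain; see \cite[Sections 5--9]{Pat}. In suitable frames of this system, the induced metric is a fixed multiple of $h_0$. The distortion with respect to $\omega$ is therefore subexponential. None of these domains has a ball factor of dimension at least two, so Theorem \ref{main} applies.
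\end{proof}

Theorem \ref{bochner} also gives a noncompact form of the splitting theorems of Yau \cite{Yau93} and Beauville \cite{Bea}. The summands are not assumed to be integrable.

\begin{corollary}
Let $X$ be a complete K\"ahler manifold with $\Ric\omega=-\omega$, and let $\T_X=\T_1\oplus\T_2$ be a holomorphic splitting. There is $\varepsilon>0$, depending only on $\dim X$, such that if the projection onto $\T_1$ has norm $O(e^{\varepsilon r})$, then the splitting comes from a decomposition of the universal cover as a K\"ahler product.
\end{corollary}
\begin{proof}
Take $H=GL(n_1)\times GL(n_2)$, where $n_i$ is the rank of $\T_i$. The distortion is at most a constant times the square of the norm of the projection. So the splitting is parallel by Theorem \ref{bochner}, and de Rham's theorem applies.
\end{proof}

\subsection{Metrics that are not Einstein}

On a compact manifold, $K_X$ is ample if and only if there is a K\"ahler metric of negative Ricci curvature. The next statement uses the uniform version of this condition.

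\begin{corollary}\label{negric}
Suppose that $\D$ has no factor $\mathbb{B}^k$ with $k\ge2$. A complex manifold $X$ has universal cover $\D$ if and only if it admits
\begin{itemize}
\item a complete K\"ahler metric $g$ of bounded curvature with $\Ric(g)\le-cg$ for some $c>0$, and
\item a uniformizing system for $\Aut(\D)$ whose distortion with respect to $g$ is subexponential.
\end{itemize}
\end{corollary}
\begin{proof}
Necessity is clear. For sufficiency it is enough to find a K\"ahler--Einstein metric uniformly equivalent to $g$, and we recall the standard construction.

Run the K\"ahler--Ricci flow for a short time \cite{Shi}. This produces a uniformly equivalent K\"ahler metric $g_1$ whose curvature has bounded covariant derivatives of all orders. The zero order terms in the evolution equation of the Ricci tensor are bounded, so the maximum principle gives $\Ric(g_1)\le-cg_1/2$ if the time is short enough.

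Thus $\omega_1=-\Ric(g_1)$ is a K\"ahler metric uniformly equivalent to $g$. It has bounded geometry in quasi-coordinates \cite{WY}. Moreover $\Ric\omega_1+\omega_1=i\partial\bar\partial f$, where $f$ is the logarithm of the ratio of the volume forms of $g_1$ and $\omega_1$, and $f$ is bounded together with all its derivatives. In this situation, Cheng and Yau \cite[Theorem 4.4]{CY} construct a metric with $\Ric\omega=-\omega$ that is uniformly equivalent to $\omega_1$.

Theorem \ref{main} now gives $X\cong\D/\Gamma$. As $X$ is smooth, $\Gamma$ acts freely.
\end{proof}

This has a consequence for projective manifolds: the system need only exist on the universal cover.

\begin{corollary}
Let $\D$ be as in Corollary \ref{negric}, and let $X$ be a projective manifold with $K_X$ ample. Then the universal cover $\widetilde X$ is isomorphic to $\D$ if and only if $\widetilde X$ has a uniformizing system for $\Aut(\D)$ of subexponential distortion with respect to a Hermitian metric pulled back from $X$. The system is not required to be invariant under $\pi_1(X)$.
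\end{corollary}
\begin{proof}
All metrics pulled back from $X$ are complete and uniformly equivalent. One of them is K\"ahler--Einstein, by the theorem of Aubin and Yau. Apply Theorem \ref{main} to $\widetilde X$, using the uniqueness of the complete K\"ahler--Einstein metric for the necessity.
\end{proof}

\section{Uniformization for other Einstein constants}

Let $\D$ be irreducible of rank at least two. Kobayashi and Ochiai \cite{KO} proved that a compact K\"ahler--Einstein manifold with a uniformizing system for $\Aut(\D)$ is the compact dual of $\D$, is flat, or is a quotient of $\D$. Compactness can be replaced by completeness.

\begin{theorem}\label{trichotomy}
Let $\D$ be irreducible of rank at least two. Let $X$ be a complete K\"ahler--Einstein manifold with a uniformizing system for $\Aut(\D)$ of bounded distortion. Then the universal cover of $X$ is the compact dual of $\D$, flat $\C^n$, or $\D$, according as the Einstein constant is positive, zero, or negative.
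\end{theorem}
\begin{proof}
In the positive case $X$ is compact by Myers' theorem, and \cite{KO} applies. The negative case is Theorem \ref{main}, after rescaling. So assume $\Ric\omega=0$.

Choose a $K$-invariant complement $\mathcal{N}\subset\bigwedge^2V^*\otimes V$ to the image of $V^*\otimes\fk$ under alternation. Locally, $P$ has holomorphic connections with torsion in $\mathcal{N}$. Any two of them differ by a tensor of the form \eqref{prolong}, and the trace of $Q(v,\xi)$ is $-\xi(v)$. Hence there is exactly one such connection inducing any given holomorphic connection on $\det\T_X$. The Levi-Civita connection $\nabla$ is flat on $\det\T_X$, and in particular holomorphic there. We obtain a global holomorphic connection $\nabla^0$ on $P$, with torsion in $\mathcal{N}$, which agrees with $\nabla$ on $\det\T_X$.

Let $\Psi=\nabla-\nabla^0$, a $(1,0)$-form with values in $\End\T_X$. Its values are trace free, its alternation lies in $\mathcal{N}$, and $\nabla\sigma=\Psi\cdot\sigma$. On tensors with the first two properties, the map $\Psi\mapsto\Psi\cdot\sigma_0$ is injective. Indeed, an element of the kernel lies in $V^*\otimes\fk$, so its alternation is zero. It then has the form \eqref{prolong}, and vanishes because it is trace free. Since the distortion is bounded, we conclude that
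\begin{equation}\label{psi}
|\Psi|\le C|\nabla\sigma|.
\end{equation}

We next use Calabi's third order computation. As $\nabla^0$ is holomorphic, $\nabla_{\bar j}\Psi_i=-R_{i\bar j}$. The second Bianchi identity gives $\nabla_j\nabla_{\bar j}\Psi_i=-\nabla_i\Ric=0$. Since $\Ric=0$, we also have $\nabla_{\bar j}\nabla_j\Psi=0$. Therefore
\[
\Delta|\Psi|^2=|\nabla^{1,0}\Psi|^2+|R|^2\ge0 .
\]

Finally, $\sigma$ is bounded and $\Delta|\sigma|^2=|\nabla\sigma|^2$. Integration against the square of a cutoff function gives
\[
\int_{B(x,t)}|\nabla\sigma|^2\le Ct^{-2}\vol B(x,2t)\le C't^{-2}\vol B(x,t),
\]
where the last step is the Bishop--Gromov inequality. For $\Ric\ge0$, the constant in the mean value inequality of \cite{LS} is independent of the radius. Together with \eqref{psi}, this gives $|\Psi(x)|^2\le Ct^{-2}$ for all $t>0$. Hence $\Psi=0$, and so $R=0$.
\end{proof}

\section{Necessity of the hypotheses}

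\subsection{The growth condition}

\begin{proposition}
Let $\D$ have dimension $n\ge2$ and no factor $\mathbb{B}^k$ with $k\ge2$. Then Theorem \ref{main} is false for large $\varepsilon$.
\end{proposition}
\begin{proof}
Let $X$ be the unit ball in $V$, with its complete K\"ahler--Einstein metric and the constant uniformizing system. Put $\delta=1-|z|^2$. The metric lies between $C^{-1}h_0$ and $C\delta^{-2}h_0$, and $\delta^{-1}=O(e^{Cr})$. So the distortion grows at most exponentially. But $X$ is simply connected and is not isomorphic to $\D$.
\end{proof}

Condition 2 cannot be omitted when $\D$ has a ball factor of dimension $k\ge2$. To see this, replace that factor by any complete $k$-dimensional manifold with $\Ric\omega=-\omega$ that is not locally symmetric. The resulting product has a uniformizing system with $\lambda\equiv1$.

\subsection{The condition on the Ricci curvature}

One might hope that Theorem \ref{trichotomy} holds for every complete K\"ahler metric, at least when the curvature is bounded. This is false.

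\begin{proposition}
Let $\D$ be the domain of type $AIII$ attached to $SU(k,l)$, where $k,l\ge2$. The manifold $X=\mathbb{B}^k\times\C^{k(l-1)}$ has a complete K\"ahler metric of bounded curvature and a uniformizing system for $\Aut(\D)$ of bounded distortion. It is not isomorphic to $\D$, to $\C^{kl}$, or to the compact dual of $\D$.
\end{proposition}
\begin{proof}
Realize $\mathbb{B}^k$ as $S=\{z\in\C^k:\operatorname{Im}z_1>|z_2|^2+\dots+|z_k|^2\}$, with its invariant metric $\omega_S$. The affine automorphisms $z\mapsto Az+v$ of $S$ act transitively. Let $X$ be the total space of $\T_S^{\oplus(l-1)}$. We regard it as the open set of $k\times l$ matrices $(z,w)$ whose first column $z$ lies in $S$, and give it the constant uniformizing system. Put
\[
\omega=\omega_S+i\partial\bar\partial\|w\|^2,
\]
where $\|w\|$ is the norm defined by $\omega_S$. The maps $(z,w)\mapsto(Az+v,Aw)$ preserve $\omega$. They also preserve the system, because left multiplication by $A$ belongs to $K$. So it suffices to make estimates over one point $z_0\in S$.

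Let $Dw=dw+\vartheta w$, where $\vartheta$ is the Chern connection form of $\T_S$. The bisectional curvature of $S$ is strictly negative, so over $z_0$ we have
\[
\omega\asymp(1+|w|^2)|dz|^2+|Dw|^2\asymp(1+|w|^2)|dz|^2+|dw|^2 .
\]
The second comparison holds because $|\vartheta w|\le C|w||dz|$. In particular $\omega$ is K\"ahler. The last form is obtained from a multiple of $h_0$ by scaling the first column, and this scaling belongs to $K$. Thus the distortion is bounded.

The projection to $S$ and the function $\|w\|$ are Lipschitz, so $\omega$ is complete. For $t\ge1$, the pullback of $t^{-2}\omega$ under $w\mapsto tw$ is $t^{-2}\omega_S+i\partial\bar\partial\|w\|^2$. Near $\{z_0\}\times\{\|w\|=1\}$ these forms converge smoothly to a K\"ahler form as $t\to\infty$. So the curvature of $\omega$ is $O((1+\|w\|)^{-2})$.

The last assertion holds because $X$ contains a complex line and has nonconstant bounded holomorphic functions.
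\end{proof}

\end{document}
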